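# Sharp Sobolev bounds and a T(1) theorem for exotic bilinear operators without modulation invariance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bernicot and Torres proved that operators with symbols in $BS^0_{1,1;\pi/4}(\mathbb R)$ map $W^{s,p}\times W^{s,q}$ to $W^{s,t}$ for $s>1/2$ and $1<p,q,t<\infty$, where $1/t=1/p+1/q$. We show that the exact condition is $s>0$, in every dimension, and we find the sharp threshold for all $0<p,q<\infty$. At $s=0$ we characterize the bounded operators in the class by a T(1) theorem that assumes no modulation invariance. We deduce a Leibniz rule with an optimal logarithmic loss.

## 1. Introduction

Fix $n\ge1$ and a real $n\times n$ matrix $L$ such that $L$ and $\mathrm{Id}+L$ are invertible. Write $\langle x\rangle=(1+|x|^2)^{1/2}$. Let $\mathcal B$ be the Fréchet space of smooth symbols on $\mathbb R^{3n}$ satisfying
$$|\partial_x^\alpha\partial_{\xi,\eta}^\beta\sigma(x,\xi,\eta)|\le C_{\alpha\beta}\langle\eta-L\xi\rangle^{|\alpha|-|\beta|}.\tag{1.1}$$
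For Schwartz functions $f,g$, put
$$T_\sigma(f,g)(x)=(2\pi)^{-2n}\iint\sigma(x,\xi,\eta)\hat f(\xi)\hat g(\eta)e^{\mathrm ix\cdot(\xi+\eta)}\,d\xi\,d\eta.$$
For $L=(\tan\theta)\mathrm{Id}$, the class $\mathcal B$ is $BS^0_{1,1;\theta}$. Replacing $\langle\eta-L\xi\rangle$ by $\langle(\xi,\eta)\rangle$ in (1.1) defines the Coifman–Meyer type class $BS^0_{1,1}$.

Throughout, $1/t=1/p+1/q$. We write $W^{s,p}$ for the Triebel–Lizorkin space $F^s_{p,2}$, which is the usual Sobolev space when $1<p<\infty$.

### Previous results

Bernicot and Torres [5] proved, for $n=1$, $L=1$ and $1<p,q,t<\infty$, that
$$\|T_\sigma(f,g)\|_{W^{s,t}}\lesssim\|f\|_{W^{s,p}}\|g\|_{W^{s,q}}\tag{1.2}$$
for every $\sigma\in\mathcal B$ if $s>1/2$. They reached $s>0$ for the modulation invariant symbols $\tau(x,\xi-\eta)$, and showed that (1.2) can fail at $s=0$. In [5, Remark 3.4] they asked three questions:

1. Is the exponent $1/2$ optimal?
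2. Is $T_\sigma$ bounded on Lebesgue spaces if both transposes satisfy similar symbol estimates?
3. Is there a T(1) theorem without modulation invariance?

To my knowledge these questions have remained open, and $s>1/2$ is the best known condition for the full class.

Lebesgue bounds for $n=1$, $p,q>1$ and $2/3<t<\infty$ are known for the bilinear Hilbert transform (Lacey–Thiele [14]), for $x$-independent symbols (Gilbert–Nahmod [9], Muscalu–Tao–Thiele [15]), and for the smaller class $BS^0_{1,0;\theta}$ (Bernicot [3]). Bényi, Demeter, Nahmod, Thiele, Torres and Villarroya [1] proved a T(1) theorem for modulation invariant forms on the line.

For $\sigma\in BS^0_{1,1}$, $1<p,q<\infty$ and $s>n(1/t-1)_+$, one has
$$\|T_\sigma(f,g)\|_{W^{s,t}}\lesssim\|f\|_{W^{s,p}}\|g\|_q+\|f\|_p\|g\|_{W^{s,q}}.\tag{1.3}$$
This is due to Bényi–Torres [2] for $t>1$, and to Koezuka–Tomita [12, Theorem 1.1] in general.

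### New results

**Theorem 1 (sharp threshold).** Let $0<p,q<\infty$ and
$$s_*=n\max\Big\{0,\ \frac1p-1,\ \frac1q-1,\ \frac12\Big(\frac1t-1\Big),\ \frac1t-\frac32\Big\}.$$
If $s>s_*$, then (1.2) holds for every $\sigma\in\mathcal B$. If $s<s_*$ or $s=0$, it fails for some $\sigma\in\mathcal B$.

In particular, for $1<p,q<\infty$ and $t\ge1$, the whole class satisfies (1.2) if and only if $s>0$. The theorem does not decide the case $s=s_*>0$.

For $\omega\in\mathbb R^n$, let $A^1_\omega$ and $A^2_\omega$ be the linear operators with symbols
$$\sigma(x,\omega+\xi,L\omega)\qquad\text{and}\qquad\sigma(x,\omega,L\omega+\xi).$$
These symbols form a bounded subset of $S^0_{1,1}$. Let $b^i_\omega$ be the tempered distribution $f\mapsto\int A^i_\omega f$, that is, the transpose of $A^i_\omega$ applied to $1$.

**Theorem 2 (T(1) theorem).** For $\sigma\in\mathcal B$ the following are equivalent.

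- (a) $T_\sigma:L^p\times L^q\to L^t$ is bounded for one triple with $1<p,q,t<\infty$.
- (b) It is bounded whenever $1<p,q<\infty$ and $t>2/3$.
- (c) $\sup_{i,\omega}\|A^i_\omega\|_{L^2\to L^2}<\infty$.
- (d) $\sup_{i,\omega}\|b^i_\omega\|_{BMO}<\infty$.

The norms in (b) are controlled by finitely many seminorms of $\sigma$ and either supremum.

Condition (c) says that the frozen operators $\sigma(x,D,\eta)$ and $\sigma(x,\xi,D)$ are uniformly bounded on $L^2$.

**Corollary 3.** Let $\sigma\in\mathcal B$. Then (b) holds if both transposes of $T_\sigma$ have bounded symbols. It also holds if (1.1) is true with exponent $\delta|\alpha|-|\beta|$ for some $0\le\delta<1$.

**Theorem 4 (Leibniz rule).** Let $\sigma\in\mathcal B$, $1<p,q<\infty$, $t>2/3$ and $s>n(1/t-1)_+$. Then
$$\|T_\sigma(f,g)\|_{W^{s,t}}\lesssim\|f\|_{W^{s,p}}\big\|\log^{1/2}(e+|D|^2)g\big\|_q+\|f\|_p\|g\|_{W^{s,q}}.$$
The power $1/2$ of the logarithm cannot be lowered.

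Theorem 1, Corollary 3 and Theorem 2 answer the three questions in turn. The proof of Theorem 1, in Sections 2–4, uses no time-frequency analysis. Sections 5–7 prove the other results.

## 2. Notation and a splitting of the symbol

Write $e_\omega(x)=e^{\mathrm i\omega\cdot x}$. The letter $M$ denotes an arbitrarily large exponent. Let $\mathcal M$ be the Hardy–Littlewood maximal operator, and $\mathcal M_rf=(\mathcal M|f|^r)^{1/r}$.

Fix a smooth radial $\varphi$, equal to $1$ on $|\xi|\le1$ and supported in $|\xi|\le2$. Put $\psi_0=\varphi$ and $\psi_j=\varphi(2^{-j}\cdot)-\varphi(2^{1-j}\cdot)$ for $j\ge1$, and let $\Delta_j=\psi_j(D)$. Then
$$\|f\|_{W^{s,p}}=\Big\|\Big(\sum_j4^{js}|\Delta_jf|^2\Big)^{1/2}\Big\|_p.$$
Also fix $\rho\in C_c^\infty((-1,1)^n)$ with $\sum_{\nu\in\mathbb Z^n}\rho(\cdot-\nu)=1$.

We use the Fefferman–Stein inequality and two further standard facts [17, 18], valid for $0<p<\infty$ and $s\in\mathbb R$.

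- **Peetre's inequality.** If $M_0>n/\min(p,2)$, one may replace $|\Delta_jf(x)|$ in the norm by $f_j^*(x)=\sup_y|\Delta_jf(y)|(1+2^j|x-y|)^{-M_0}$.
- If each $F_k$ has spectrum in an annulus $|\xi|\sim2^k$, then
$$\Big\|\sum_{k\ge0}F_k\Big\|_{W^{s,p}}\lesssim\Big\|\Big(\sum_k4^{ks}|F_k|^2\Big)^{1/2}\Big\|_p.\tag{2.1}$$
For a single term, the two sides are comparable.

Choose $k_0$ large depending on $L$. For $k\ge k_0$ put
$$\chi_k=\psi_k(\xi)\,\varphi\big(2^{k_0-k}(\xi-L^{-1}\eta)\big),\qquad \sigma_k=\chi_k\,\varphi(2^{k_0-k}D_x)\sigma,$$
and let $\sigma^\flat=\sigma-\sum_{k\ge k_0}\sigma_k$.

**Lemma 2.1.** The $\sigma_k$ are bounded in $\mathcal B$ and supported where $|\xi|\sim|\eta|\sim2^k$. The spectrum of $T_{\sigma_k}(f,g)$ lies in an annulus of radius comparable to $2^k$. Moreover, $\sigma^\flat\in BS^0_{1,1}$.

*Proof.* On $\operatorname{supp}\chi_k$ we have $r:=\langle\eta-L\xi\rangle\lesssim2^k$ and $\eta=L\xi+O(2^{k-k_0})$. Also $|\partial^\beta\chi_k|\lesssim2^{-k|\beta|}$. This proves the first assertion. Every output frequency has the form $(\mathrm{Id}+L)\xi+O(2^{k-k_0})$, which proves the second.

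For the third, write
$$\sigma^\flat=\Big(1-\sum_k\chi_k\Big)\sigma+\sum_k\chi_k\big(1-\varphi(2^{k_0-k}D_x)\big)\sigma.$$
On the support of the first term, $r\sim\langle(\xi,\eta)\rangle$, so that term belongs to $BS^0_{1,1}$. On $\operatorname{supp}\chi_k$, Taylor's formula in $x$ gives, for $M\ge|\beta|$,
$$\big|\partial_x^\alpha\partial^\beta_{\xi,\eta}(1-\varphi(2^{k_0-k}D_x))\sigma\big|\lesssim2^{-kM}r^{M+|\alpha|-|\beta|}\lesssim2^{k(|\alpha|-|\beta|)}.$$
Hence the second term belongs to $BS^0_{1,1}$ as well. ∎

## 3. The positive part of Theorem 1

Put $\kappa=n\max\{0,\frac1p-1,\frac1q-1,\frac1t-\frac32\}$.

The half derivative lost in [5] comes from applying Cauchy–Schwarz to the frequency boxes along a strip. The next lemma estimates a whole strip at once. For related single-scale estimates and localizations to unit cubes, see [4, 11].

**Lemma 3.1.** Suppose $\tau$ and all its derivatives are bounded, and $\tau$ is supported in $|\xi-L^{-1}\eta|\le2$. If $f,g\in\mathcal S$ have spectra in $B(0,\lambda)$, $\lambda\ge1$, then
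$$\|T_\tau(f,g)\|_t\lesssim\lambda^\kappa\|f\|_p\|g\|_q.$$

*Proof.* For $\nu\in\mathbb Z^n$ let $Q_\nu=\nu+[-1,1]^n$ and $\zeta_\nu=\zeta(\cdot-\nu)$, where $\zeta\in C_c^\infty$ equals $1$ on $Q_0$. We have $T_\tau(\zeta_{\nu_1}e_{\xi_1},\zeta_{\nu_2}e_{\xi_2})=e_{\xi_1+\xi_2}G$, where
$$G(x)=(2\pi)^{-2n}\iint\tau(x,\xi_1+\xi,\xi_2+\eta)\hat\zeta(\xi)\hat\zeta(\eta)e^{\mathrm i\xi\cdot(x-\nu_1)+\mathrm i\eta\cdot(x-\nu_2)}\,d\xi\,d\eta.$$
On the support of the integrand, $\langle\xi_2-L\xi_1\rangle\lesssim\langle(\xi,\eta)\rangle$. Integration by parts therefore gives
$$|\partial^\alpha G(x)|\lesssim\langle x-\nu_1\rangle^{-M}\langle x-\nu_2\rangle^{-M}\langle\xi_2-L\xi_1\rangle^{-M}.$$
Integrating $e_{\xi_1+\xi_2}G$ against $\zeta_{\nu_3}e_{\xi_3}$, by parts in $x$, yields the additional factor $\langle\xi_1+\xi_2+\xi_3\rangle^{-M}$.

Let $f_i$ be smooth and supported in $Q_{\nu_i}$, so that $f_i=(2\pi)^{-n}\int\hat f_i(\xi_i)\zeta_{\nu_i}e_{\xi_i}\,d\xi_i$. Then $|\int T_\tau(f_1,f_2)f_3|$ is at most $C\langle\nu_1-\nu_3\rangle^{-M}\langle\nu_2-\nu_3\rangle^{-M}$ times
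$$\iiint\frac{|\hat f_1(\xi)\,\hat f_2(L\xi+v)\,\hat f_3(w-\xi-L\xi)|}{\langle v\rangle^M\langle w\rangle^M}\,d\xi\,dv\,dw.$$
By Hölder's inequality in $\xi$ and Hausdorff–Young, this integral is $O(\prod_i\|f_i\|_{a_i})$ whenever $a_i\in[1,2]$ and $\sum_i1/a_i=2$.

Suppose also that $t\le a_3'$. Duality and the partition of unity $\rho(\cdot-\nu)$ then give
$$\|T_\tau(f,g)\|_{L^t(Q_\nu)}\lesssim\sum_{\nu_1,\nu_2}\frac{\|f\|_{L^{a_1}(Q_{\nu_1})}\|g\|_{L^{a_2}(Q_{\nu_2})}}{\langle\nu-\nu_1\rangle^M\langle\nu-\nu_2\rangle^M}.\tag{3.1}$$
Next,
$$\Big(\sum_\nu\|f\|^p_{L^a(Q_\nu)}\Big)^{1/p}\lesssim\lambda^{n(1/p-1/a)_+}\|f\|_p.$$
For $a\le p$ this is Hölder's inequality. For $a>p$, apply the Bernstein–Nikolskii inequality to $H(\cdot-\nu)f$, where $H\in\mathcal S$ has compact spectrum and $|H|\ge1$ on $Q_0$. Summing (3.1) in $\ell^t$ thus proves the estimate with exponent
$$n(1/p-1/a_1)_++n(1/q-1/a_2)_+.\tag{3.2}$$

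If $p,q\ge2$, take $(a_1,a_2,a_3)=(2,2,1)$, so that (3.2) vanishes. Otherwise $t<2$. Take $a_3=2$, and put $X=\max(1/p,1/2)$ and $Y=\max(1/q,1/2)$. Choose $1/a_1,1/a_2\in[1/2,1]$ with sum $3/2$, so that they are at least $X,Y$ respectively if $X+Y\le3/2$, and at most $X,Y$ otherwise. Then (3.2) is at most $n(X+Y-3/2)_+=\kappa$. ∎

**Lemma 3.2.** Estimate (1.2) holds for symbols in $BS^0_{1,1}$ if
$$s>n\max\{0,\tfrac1p-1,\tfrac1q-1,\tfrac12(\tfrac1t-1)\}.$$

*Proof.* Let $T$ be the operator. By symmetry it suffices to estimate $\sum_{l\le j}U_{jl}$, where $U_{jl}=T(\Delta_jf,\Delta_lg)$. Localize the symbol to $\langle(\xi,\eta)\rangle\sim2^j$. The resulting kernel $K$ satisfies
$$|\partial_x^\alpha K(x,y,z)|\lesssim2^{j(2n+|\alpha|)}\langle2^j(x-y)\rangle^{-M}\langle2^j(x-z)\rangle^{-M}.$$
Hence $|\partial^\alpha U_{jl}|\lesssim2^{j|\alpha|}f_j^*g_l^*$, and so
$$|\Delta_kU_{jl}(x)|\lesssim2^{-M(k-j)_+}\int\langle y\rangle^{-2M}(f_j^*g_l^*)(x+2^{-k}y)\,dy.$$

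The function $y\mapsto\langle y\rangle^{-M}f_j^*(x+2^{-k}y)$ is comparable to a constant on balls of radius $2^{-(j-k)_+}$. For $a\ge r$, its $L^a$ norm is therefore at most $C2^{n(j-k)_+(1/r-1/a)}$ times its $L^r$ norm. For $a\le r$, its $L^a$ norm is $O(\mathcal M_rf_j^*(x))$. Consequently, for $a\in[1,\infty]$ and $r_1,r_2>0$,
$$|\Delta_kU_{jl}|\lesssim2^{-M(k-j)_+}\,2^{n(j-k)_+(\frac1{r_1}-\frac1a)_+}\,2^{n(l-k)_+(\frac1{r_2}-\frac1{a'})_+}\,\mathcal M_{r_1}f_j^*\;\mathcal M_{r_2}g_l^*.\tag{3.3}$$

*Terms with $k\ge l$.* Take $a=1$, $r_2<q$, and $r_1<\min(1,p)$ with $n(1/r_1-1)<s$. For some $\varepsilon>0$,
$$2^{ks}|\Delta_kU_{jl}|\lesssim2^{-\varepsilon|j-k|}\,2^{js}\mathcal M_{r_1}f_j^*\;\mathcal M_{r_2}g_l^*.$$
Fix $l$, sum in $j$, and take the $L^t(\ell^2_k)$ norm. The Young, Hölder, Fefferman–Stein and Peetre inequalities bound the result by $C2^{-ls}\|f\|_{W^{s,p}}\|g\|_{W^{s,q}}$.

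*Terms with $k<l\le j$.* The hypothesis on $s$ implies that the interval $(\frac1p-\frac sn,\,1-\frac1q+\frac sn)$ is nonempty and meets $[0,1]$. Choose $1/a$ in the intersection. Then choose $r_1<p$ and $r_2<q$ so that $n(1/r_1-1/a)_+$ and $n(1/r_2-1/a')_+$ are at most $s-\varepsilon$, for some $\varepsilon>0$. By (3.3),
$$2^{ks}\|\Delta_kU_{jl}\|_t\lesssim2^{-ks-\varepsilon(j-k)-\varepsilon(l-k)}\|f\|_{W^{s,p}}\|g\|_{W^{s,q}}.$$

Both bounds are summable after being raised to the power $\min(1,t)$. ∎

Now let $s>s_*$. Lemma 3.2 handles $\sigma^\flat$. For the rest, write
$$\sigma_k=\sum_{j=0}^k\sigma_k\,\psi_j(\xi-L^{-1}\eta).$$
After the dilation $(x,\xi,\eta)\mapsto(2^{-j}x,2^j\xi,2^j\eta)$, each summand satisfies the hypotheses of Lemma 3.1 uniformly. Only the Littlewood–Paley pieces of $f$ and $g$ at frequency $\sim2^k$ contribute, so we may take $\lambda\sim2^{k-j}$. Since $1/t=1/p+1/q$, dilation preserves the operator norm. Thus
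$$2^{ks}\|T_{\sigma_k}(f,g)\|_t\lesssim(1+k)^{1/\min(1,t)}\,2^{k(\kappa-s)}\|f\|_{W^{s,p}}\|g\|_{W^{s,q}}.$$
As $s>\kappa$, we can sum using (2.1). This proves (1.2).

## 4. Sharpness in Theorem 1

The best constant in (1.2) is a lower semicontinuous function of $\sigma\in\mathcal B$. If it is always finite, Baire's theorem shows that it is bounded on bounded subsets of $\mathcal B$. We may therefore test bounded families of symbols.

Fix a unit vector $v$. Fix $h\in\mathcal S$ with $h(0)=1$, $\int h\ne0$, and spectrum in $\{|\xi|\le1/8,\ |L^{-1}\xi|\le1/8\}$. The symbols
$$\tau_\lambda=e_{-\lambda v}(x)\,\varphi\big(4(\lambda^{-1}(\xi-L^{-1}\eta)-v)\big),\qquad\lambda\ge1,$$
are bounded in $\mathcal B$. Suppose that (1.2) holds for the whole class.

**(i) $s>0$.** This is the example of [5, Proposition 2.1]. The $\tau_{4^j}$ have disjoint supports, so $\sigma^\sharp=\sum_{j\ge1}\tau_{4^j}$ belongs to $\mathcal B$. For $F_K=h\sum_{j=1}^Ke_{4^jv}$,
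$$T_{\sigma^\sharp}(F_K,h)=Kh^2,\qquad\|F_K\|_{W^{0,p}}\lesssim K^{1/2}.\tag{4.1}$$
The second estimate holds because only $O(K)$ of the $\Delta_kF_K$ are nonzero, and each is $O(\langle x\rangle^{-M})$. This excludes $s\le0$.

**(ii) $s\ge n(1/p-1)$.** For $f=\lambda^ne_{\lambda v}h(\lambda\cdot)$ we have $\|f\|_{W^{s,p}}\sim\lambda^{s+n-n/p}$. As $\lambda\to\infty$, the function $T_{\tau_\lambda}(f,h)=\lambda^nh(\lambda\cdot)h$ tends in $\mathcal S'$ to a nonzero multiple of the Dirac mass. So $\|f\|_{W^{s,p}}$ cannot tend to zero. By symmetry, $s\ge n(1/q-1)$.

**(iii) $2s\ge n(1/t-1)$.** Take $\sigma=1$, $f=\lambda^{n/2}e_{\lambda v}h(\lambda\cdot)$ and $g=\bar f$. Again $fg$ tends to a nonzero multiple of the Dirac mass, while the right side of (1.2) is comparable to $\lambda^{2s+n-n/t}$.

**(iv) $s\ge n(1/t-3/2)$.** We use random signs, as in the known obstruction at $t=2/3$ (see [13]). The symbols
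$$\sigma=\sum_{\nu\in\mathbb Z^n}\epsilon_\nu\,\varphi(8(\xi-\nu))\,\varphi(8(L^{-1}\eta-\nu)),\qquad\epsilon_\nu=\pm1,$$
are bounded in $\mathcal B$. Take $0\ne c\in C_c^\infty(\{1<|\xi|<2\})$, and put
$$f=h\sum_\nu c(\nu/\lambda)e_\nu,\qquad g=h\sum_\nu c(\nu/\lambda)e_{L\nu}.$$
By Poisson summation, $|\sum_\nu c(\nu/\lambda)e_\nu(x)|\lesssim\lambda^n\langle\lambda\operatorname{dist}(x,2\pi\mathbb Z^n)\rangle^{-M}$. So the right side of (1.2) is $O(\lambda^{2s+2n-n/t})$. On the other hand,
$$T_\sigma(f,g)=h^2\sum_\nu\epsilon_\nu c(\nu/\lambda)^2e_{\nu+L\nu}.$$
By Khintchine's inequality, its $W^{s,t}$ norm is $\gtrsim\lambda^{s+n/2}$ for some choice of signs. This gives (iv) and completes the proof of Theorem 1. ∎

## 5. A model theorem

We follow the size and energy scheme of [14, 15]. Sizes that test against all packets vanishing at the top frequency of a tree go back to [16]. Selection by cones in higher dimensions appears, for example, in [7]. We prove the versions we need.

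Put $\gamma_1=\mathrm{Id}$, $\gamma_2=L$, $\gamma_3=-\mathrm{Id}-L$, and $R=2(\sqrt n+3)$. For a trilinear form $\Lambda$, write
$$\Lambda^\xi(f_1,f_2,f_3)=\Lambda(e_{\gamma_1\xi}f_1,e_{\gamma_2\xi}f_2,e_{\gamma_3\xi}f_3).$$

A *tile* is a pair $P=(I,\omega)$, where $I$ is a dyadic cube of side $\ell$ and center $c_I$, and $\omega\in\ell^{-1}\mathbb Z^n$. We add the subscript $P$ when needed. For a dyadic cube $J$ and $\xi\in\mathbb R^n$, define the *tree*
$$\mathbf T(J,\xi)=\{P:\ I_P\subset J,\ |\omega_P-\xi|\le4R/\ell_P\}.$$
A tree contains $O(1)$ tiles with a given cube. Fix $N>2n+2$, and let $w_I=c|I|^{-1}\langle(x-c_I)/\ell\rangle^{-N}$, normalized to have integral one.

Let $\mathbf P$ be a finite set of tiles. For each $P\in\mathbf P$ let $\Lambda_P$ be a trilinear form with kernel $K_P$, such that:

- **(A1)** $|K_P(x_1,x_2,x_3)|\le|I|\,w_I(x_1)w_I(x_2)w_I(x_3)$.
- **(A2)** $\Lambda_P(e_{\gamma_1u_1},e_{\gamma_2u_2},e_{\gamma_3u_3})=0$ unless $|u_i-\omega|\le R/(2\ell)$ for all $i$.

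Let $\beta_P(\xi)$ be the least $\beta\ge0$ such that $|\Lambda_P^\xi(1,1,1)|\le\beta^2|I|$ and, for all $f$,
$$\max\big(|\Lambda_P^\xi(f,1,1)|,\ |\Lambda_P^\xi(1,f,1)|,\ |\Lambda_P^\xi(1,1,f)|\big)\le\beta|I|\int|f|w_I.$$
By (A1), $\beta_P(\xi)\le1$. The last assumption is a Carleson condition:

- **(A3)** $\sum_{P\in\mathbf P\cap\mathbf T(J,\xi)}|I_P|\,\beta_P(\xi)^2\le|J|$ for all $J,\xi$.

**Proposition 5.1.** Let $1<p,q<\infty$ and $t>2/3$, and let $N$ be sufficiently large. Under (A1)–(A3), the bilinear operator with trilinear form $\sum_P\Lambda_P$ maps $L^p\times L^q$ to $L^t$ with norm at most $C(n,L,p,q,N)$.

### 5.1. Sizes and the tree estimate

An *$i$-packet* on $P$ is a function $\phi$ such that $|\phi|\le w_I$ and $u\mapsto\hat\phi(\gamma_iu)$ is supported in $|u-\omega|\le R/\ell$. Given $f_1,f_2,f_3\in L^2$, let $a^i_P$ be the supremum of $|\langle f_i,\phi\rangle|$ over these packets. Let $d^i_P(\xi)$ be the supremum over those with $\hat\phi(\gamma_i\xi)=0$. For $\mathbf Q\subset\mathbf P$, put
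$$\operatorname{size}_i(\mathbf Q)=\sup_{J,\xi}\Big(\frac1{|J|}\sum_{P\in\mathbf Q\cap\mathbf T(J,\xi)}|I_P|\,d^i_P(\xi)^2\Big)^{1/2}.$$
Taking $J=I_P$ and $|\xi-\omega_P|=2R/\ell_P$ shows that $a^i_P\le\operatorname{size}_i(\mathbf Q)$ for $P\in\mathbf Q$.

**Lemma 5.2.** If $\mathbf Q\subset\mathbf P\cap\mathbf T(J,\xi)$, then
$$\sum_{P\in\mathbf Q}|\Lambda_P(f_1,f_2,f_3)|\lesssim|J|\prod_i\operatorname{size}_i(\mathbf Q).$$

*Proof.* Fix $P$, and let $\Pi_i=\varphi(2\ell(\gamma_i^{-1}D-\omega)/R)$. By (A2), we may replace $f_i$ by $\Pi_if_i$ in $\Lambda_P$. If $|H|\le w_I$, then $\Pi_iH$ is a bounded multiple of an $i$-packet.

Write $E_i=e_{\gamma_i\xi}$ and
$$\Pi_if_i=z_iE_i+r_i,\qquad z_i=\langle\Pi_if_i,E_iw_I\rangle.$$
Then $|z_i|\lesssim a^i_P$. For $|H|\le w_I$,
$$\langle r_i,H\rangle=\big\langle f_i,\ \Pi_i\big(H-\langle H,E_i\rangle E_iw_I\big)\big\rangle,$$
and the Fourier transform of the last test function vanishes at $\gamma_i\xi$. Hence $\int|r_i|w_I\lesssim d^i_P(\xi)\le a^i_P$.

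Expand $\Lambda_P$ into eight terms. Use (A1) for those containing at least two of the $r_i$, and the definition of $\beta_P$ for the others. Summing over permutations $(i,j,k)$ of $(1,2,3)$ and suppressing $\xi$, we get
$$|\Lambda_P(f_1,f_2,f_3)|\lesssim|I|\sum_{(i,j,k)}\big(d_P^id_P^ja_P^k+\beta_Pd_P^ia_P^ja_P^k+\beta_P^2a_P^ia_P^ja_P^k\big).$$
Now sum in $P$, using Cauchy–Schwarz and (A3). ∎

Call $\phi_I$ a *cancellative bump* on $I$ if $\int\phi_I=0$ and $|\phi_I|+\ell|\nabla\phi_I|\lesssim w_I$. We use two standard facts of Calderón–Zygmund theory about families of such bumps indexed by dyadic cubes. First, the square function $(\sum_I|\langle f,\phi_I\rangle|^21_I)^{1/2}$ is of weak type $(1,1)$. Second,
$$\sum_{I\subset J}|I|\,|\langle b,\phi_I\rangle|^2\lesssim\|b\|_{BMO}^2|J|.\tag{5.1}$$

**Lemma 5.3.** $\operatorname{size}_i(\mathbf Q)\lesssim\mu:=\max_{P\in\mathbf Q}\int|f_i|w_{I_P}$.

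*Proof.* Fix a tree $\mathbf T(J_0,\xi)$, and choose packets vanishing at $\gamma_i\xi$ for its tiles in $\mathbf Q$. After multiplication by $e_{-\gamma_i\xi}$, they have mean zero and spectrum in $B(0,C/\ell)$. So they are cancellative bumps. Splitting into $O(1)$ families, we may assume there is one bump for each cube in a finite family $\mathcal I$. Let $z_I$ be the corresponding coefficients of $f_i$, and put
$$S_J=\Big(\sum_{I\in\mathcal I,\,I\subset J}|z_I|^21_I\Big)^{1/2},\qquad B=\max_{J\in\mathcal I}\frac1{|J|}\int S_J^2.$$

For $J\in\mathcal I$, split $f_i$ into its parts on and off $3J$. Use the weak $(1,1)$ bound for the first part. For the second, use $w_I\lesssim(\ell_I/\ell_J)^{N-n}w_J$ off $3J$. It follows that $E=\{S_J>C\mu\}$ has measure at most $|J|/4$ if $C$ is large.

The cubes with $|I\cap E|\le|I|/2$ contribute at most $2\int_{J\setminus E}S_J^2\le2C^2\mu^2|J|$ to $\int S_J^2$. The maximal cubes among the others have total measure at most $|J|/2$, so the others contribute at most $B|J|/2$. Thus $B\le4C^2\mu^2$. Finally, sum over the maximal cubes of $\mathcal I$. ∎

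### 5.2. Tree selection

**Lemma 5.4.** For every $\lambda>0$ there are trees $\mathbf T(J_k,\xi_k)$ with $\sum_k|J_k|\lesssim\lambda^{-2}\|f_i\|_2^2$ whose removal from $\mathbf P$ leaves a set with $\operatorname{size}_i\le\lambda$.

*Proof.* We drop the index $i$.

*Step 1: cones.* For a unit vector $v$, let $\Gamma=\{u:v\cdot u\ge|u|/2\}$. For $|\xi-\omega|\le4R/\ell$, let $D_P(\xi)$ be the supremum of $|\langle f,\phi\rangle|$ over functions $\phi$ with $\hat\phi(\gamma u)=e^{-\mathrm ic_I\cdot\gamma u}m(u)$, where
$$\operatorname{supp}m\subset\overline B(\omega,R/\ell)\cap(\xi+\Gamma),\qquad|\partial^\alpha m(u)|\le\ell\,|u-\xi|^{1-|\alpha|}\quad(|\alpha|\le n+2,\ u\ne\xi).\tag{5.2}$$
Define $\operatorname{size}^v$ by using $D_P$ in place of $d_P$. It is finite, since $D_P\lesssim|I|^{-1/2}\|f\|_2$.

For a packet vanishing at $\gamma\xi$, the corresponding $m$ satisfies $m(\xi)=0$ and $|\partial^\alpha m|\lesssim\ell^{|\alpha|}$ for $|\alpha|\le n+2$. A fixed finite angular partition of unity centered at $\xi$ splits $m$ into bounded multiples of functions satisfying (5.2). Thus $\operatorname{size}\lesssim\sum_v\operatorname{size}^v$ for a fixed finite set of vectors $v$.

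It suffices to prove the lemma for each $\operatorname{size}^v$. By iterating over dyadic values of $\lambda$, we may also assume $\operatorname{size}^v(\mathbf P)\le2\lambda$.

*Step 2: selection.* Let $\delta=\min_{P\in\mathbf P}1/\ell_P$. At stage $k$, consider the pairs $(J,\xi)$ for which the remaining tiles in $\mathbf T(J,\xi)$ satisfy $\sum|I_P|D_P(\xi)^2>\lambda^2|J|$. Choose one, $(J_k,\xi_k)$, with $v\cdot\xi_k$ within $\delta$ of the supremum. Remove all remaining tiles of its tree.

The process terminates and leaves a set with $\operatorname{size}^v\le\lambda$. For a removed tile $P$, let $k(P)$ be its stage and put $\xi_P=\xi_{k(P)}$. By construction,
$$k(P)\le k(Q)\quad\Longrightarrow\quad v\cdot\xi_Q\le v\cdot\xi_P+\delta.\tag{5.3}$$

Choose $\phi_P$ and $m_P$ as in (5.2), with $\xi=\xi_P$, so that $z_P=\langle f,\phi_P\rangle$ satisfies $|z_P|\ge D_P(\xi_P)/2$. Then $|z_P|\le2\lambda$, and
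$$S:=\sum_P|I_P||z_P|^2\ge\tfrac14\lambda^2\sum_k|J_k|.$$
Since $S\le\|f\|_2\,\|\sum_P|I_P|z_P\phi_P\|_2$, it is enough to prove
$$\sum_{P,P'}|I||I'|\,|z_Pz_{P'}|\,|\langle\phi_P,\phi_{P'}\rangle|\lesssim S.\tag{5.4}$$
Here primes refer to $P'$. We need only consider pairs with $\ell'\le\ell$ for which the supports of $m_P$ and $m_{P'}$ meet.

*Step 3: two estimates for such pairs.* Put $W(P,P')=\ell'(\ell^{-1}+|\omega_P-\xi_{P'}|)$. The supports meet, so $|\omega_P-\xi_{P'}|\le6R/\ell'$ and $W\lesssim1$. We claim that
$$|\langle\phi_P,\phi_{P'}\rangle|\lesssim W(P,P')\,|I|^{-1}\langle(c_I-c_{I'})/\ell\rangle^{-n-1}.\tag{5.5}$$

Indeed, suppose $|\partial^\alpha m|\le|u-\xi|^{1-|\alpha|}$ for $|\alpha|\le n+2$. Then the Fourier transform of $m(u)\varphi(\ell(u-\omega)/R)$ is
$$O\big((\ell^{-1}+|\omega-\xi|)\,\ell^{-n}\langle x/\ell\rangle^{-n-1}\big).$$
To see this, scale to $\ell=1$. If $|\omega-\xi|\ge4R$, integrate by parts. Otherwise decompose dyadically around $\xi$, and sum $r^{n+1}\langle rx\rangle^{-n-2}$ over dyadic $r\lesssim1$. Apply this bound to $m_P/\ell$ and to $\overline{m_{P'}}/\ell'$, both with $\omega=\omega_P$, and convolve. This gives (5.5).

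Next, let $Q$ be any removed tile with $k(P')\le k(Q)$, and take $u$ in both supports. By (5.2) and (5.3),
$$|u-\xi_{P'}|\le2v\cdot(u-\xi_{P'})\le2|u-\xi_Q|+2\delta.$$
Since $|u-\omega_P|\le R/\ell$ and $\delta\le1/\ell$, it follows that
$$W(P,P')\lesssim\ell'\big(\ell^{-1}+|\omega_P-\xi_Q|\big).\tag{5.6}$$

*Step 4: pairs with $\ell'=\ell$ or $k(P')\le k(P)$.* Here $W\lesssim\ell'/\ell$; in the second case this is (5.6) with $Q=P$. In particular $|\omega_P-\xi_{P'}|\lesssim1/\ell$. So, given $P'$ and $I$, there are $O(1)$ possible tiles $P$. Given $P$ and $I'$, there are $O(1)$ possible tiles $P'$, because the supports meet.

By (5.5), the pairs with $\ell'/\ell=2^{-r}$ contribute at most
$$C2^{-r}\sum_{P,P'}|I'|\,\langle(c_I-c_{I'})/\ell\rangle^{-n-1}\big(|z_P|^2+|z_{P'}|^2\big)\lesssim2^{-r}S.$$
This is summable over $r\ge0$.

*Step 5: pairs with $\ell'<\ell$ and $k(P')>k(P)$.* Fix $P$, put $k=k(P)$, and let $\mathcal F$ be the set of such $P'$. For $P'\in\mathcal F$,
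$$|\omega_{P'}-\xi_k|\le R/\ell'+5R/\ell\le4R/\ell'.$$
As $P'$ survived stage $k$, its cube is not contained in $J_k$. It is smaller than $J_k$, so the two cubes are disjoint. We claim that
$$\sum_{P'\in\mathcal F}W(P,P')\,1_{I'}\lesssim1_{J_k^c}.\tag{5.7}$$

Fix $x$, and let $Q\in\mathcal F$ have the largest cube containing $x$. Only $O(1)$ tiles of $\mathcal F$ have this cube. If $P'\in\mathcal F$, $x\in I'$ and $\ell'<\ell_Q$, then $\ell'\le\ell_Q/2\le\ell/4$, and
$$|\omega_{P'}-\xi_Q|\le R/\ell'+2R/\ell+5R/\ell_Q\le4R/\ell'.$$
So $P'$ belongs to the tree that removed $Q$, and $k(P')\le k(Q)$. Since $|\omega_P-\xi_Q|\le6R/\ell_Q$, estimate (5.6) gives $W(P,P')\lesssim\ell'/\ell_Q$. There are $O(1)$ such $P'$ at each scale, which proves (5.7).

By (5.5) and (5.7), the pairs of this step contribute at most a constant times
$$\lambda^2\sum_k\sum_{I\subset J_k}\int_{J_k^c}\Big\langle\frac{x-c_I}{\ell_I}\Big\rangle^{-n-1}dx\lesssim\lambda^2\sum_k\sum_{I\subset J_k}\frac{|I|}{1+\operatorname{dist}(I,J_k^c)/\ell_I}.$$
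The cubes $r$ generations below $J_k$ contribute $O((1+r)2^{-r}|J_k|)$ to the inner sum. So the total is $O(\lambda^2\sum_k|J_k|)=O(S)$. This proves (5.4). ∎

### 5.3. Proof of Proposition 5.1

Let $\mathbf Q\subset\mathbf P$ and $S_i=\operatorname{size}_i(\mathbf Q)$. For each $k\in\mathbb Z$ and each $i$, apply Lemma 5.4 to $\mathbf Q$ with $\lambda=2^{-k}\|f_i\|_2$, using no trees if $\lambda\ge S_i$. Group the tiles by the first level $k$ at which they lie in a selected tree. Tiles that are never selected have $a^i_P=0$ and contribute nothing. Lemma 5.2 gives
$$\sum_{P\in\mathbf Q}|\Lambda_P(f_1,f_2,f_3)|\lesssim\sum_k4^k\prod_i\min\big(S_i,2^{-k}\|f_i\|_2\big)\lesssim\prod_iS_i^{\theta_i}\|f_i\|_2^{1-\theta_i},\tag{5.8}$$
whenever $\theta_i>0$ and $\sum\theta_i=1$. For the last step, normalize $\|f_i\|_2=1$ and order $S_1\le S_2\le S_3$. The sum over $k$ is then $O(S_1(1+\log(S_2/S_1)))$.

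Let $-1/2<\alpha_i<1$ with $\sum\alpha_i=1$, and let $F_1,F_2,F_3$ have finite positive measure. We claim that the largest of these sets has a subset of at least half its measure such that
$$\sum_{P\in\mathbf P}|\Lambda_P(f_1,f_2,f_3)|\lesssim\prod_i|F_i|^{\alpha_i},\qquad|f_i|\le1_{F_i},\tag{5.9}$$
whenever the corresponding function is supported in that subset.

The argument is symmetric in the indices, so suppose $F_3$ is largest. Take the subset $F_3\setminus\Omega$, where
$$\Omega=\bigcup_{i=1,2}\{\mathcal M1_{F_i}>C|F_i|/|F_3|\}$$
and $C$ is large. Let $\mathbf Q_d$ consist of the tiles with $2^d\le1+\operatorname{dist}(I,\Omega^c)/\ell<2^{d+1}$. By Lemma 5.3,
$$\operatorname{size}_i(\mathbf Q_d)\lesssim2^{dn}|F_i|/|F_3|\quad(i=1,2),\qquad\operatorname{size}_3(\mathbf Q_d)\lesssim2^{-d(N-n)}.$$
The conditions on $\alpha$ allow us to choose $\theta_i>(2\alpha_i-1)_+$ for $i=1,2$, with $\theta_3=1-\theta_1-\theta_2>0$. If $(N-n)\theta_3>n$, summing (5.8) over $d\ge0$ gives the bound
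$$C|F_3|\prod_{i=1,2}\big(|F_i|/|F_3|\big)^{(1+\theta_i)/2}\le C\prod_i|F_i|^{\alpha_i}.$$
This proves the claim.

If all $\alpha_i$ are positive, (5.9) holds without passing to a subset. Indeed, repeatedly replace the largest set by its discarded part. The resulting bounds decrease geometrically, and the remainder tends to zero because $\mathbf P$ is finite.

Now take $\alpha=(1/p,1/q,1-1/t)$. We check that only $F_3$ ever needs to be reduced. This is clear if $\alpha_3>0$ or if $F_3$ is largest. Otherwise suppose, say, that $F_1$ is largest. Since $\alpha_1+\alpha_3>0$, we may choose $\varepsilon\in(-\alpha_3,\alpha_1)$. The estimate for the positive triple $(\alpha_1-\varepsilon,\alpha_2,\alpha_3+\varepsilon)$ then implies (5.9) for $\alpha$.

By the usual dual description of $L^{t,\infty}$, the operator is of restricted weak type $(p,q,t)$. The range of $(1/p,1/q)$ is open, so the bilinear Marcinkiewicz theorem [10], applied at three surrounding points, gives the strong bound. ∎

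## 6. Proofs of Theorem 2 and Corollary 3

Clearly (b) implies (a).

An operator with symbol in $S^0_{1,1}$ has a Calderón–Zygmund kernel, is weakly bounded, and maps $1$ to $L^\infty$. By the David–Journé theorem [6], it is bounded on $L^2$ exactly when its transpose maps $1$ to $BMO$, with quantitative bounds. So (c) and (d) are equivalent.

Let $\Lambda(f_1,f_2,f_3)=\int T_\sigma(f_1,f_2)f_3$. The form $\Lambda^\omega$ has symbol $\sigma(x,\omega+\xi,L\omega+\eta)$. This symbol has the same seminorms as $\sigma$, and its operator has the same Lebesgue norms as $T_\sigma$.

### (d) implies (b)

We decompose $\Lambda$ into forms satisfying (A1)–(A3). A spatial cutoff can destroy the testing conditions. To avoid this, we place it in a different variable in different frequency regions.

**Frequency decomposition.** Write the frequency of $f_i$ as $\xi_i=\gamma_iu_i$. For $j,k\ge0$ and $\omega\in2^{j+k}\mathbb Z^n$, put
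$$m_{jk\omega}(u)=\psi_j(u_1-u_2)\,\psi_k\big(2^{4-j}(u_3-u_2)\big)\,\rho\big(2^{-j-k}(u_3-\omega)\big).$$
These functions form a partition of unity, with $|\partial^\alpha m_{jk\omega}|\lesssim2^{-j|\alpha|}$. On their supports $\langle u\rangle\gtrsim2^{j+k}+|\omega|$, so the corresponding expansion of a Schwartz function converges in $\mathcal S(\mathbb R^{3n})$. Hence $\Lambda$ is the sum of the forms with kernels
$$K_{jk\omega}(x)=(2\pi)^{-3n}\int\Big(\int\sigma(y,\xi_1,\xi_2)\,m_{jk\omega}(u)\,e^{\mathrm i\sum_i\xi_i\cdot(y-x_i)}\,d\xi_1d\xi_2d\xi_3\Big)dy.\tag{6.1}$$
We claim that
$$|K_{jk\omega}(x)|\lesssim2^{-kM}2^{2jn}\langle2^j(x_1-x_3)\rangle^{-M}\langle2^j(x_2-x_3)\rangle^{-M}.\tag{6.2}$$

Integration by parts in the $\xi_i$ bounds the inner integral by $C2^{3n(j+k)}\prod_i\langle2^j(y-x_i)\rangle^{-M'}$ for any $M'$. This proves (6.2) for bounded $k$. For large $k$, the vector
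$$\xi_1+\xi_2+\xi_3=\gamma_1(u_1-u_2)+\gamma_3(u_3-u_2)$$
has length comparable to $2^{j+k}$ on the support. Each $y$-derivative of $\sigma$ costs only $2^j$. So first integrating by parts in $y$ gains any power of $2^{-k}$. This proves (6.2).

**Spatial decomposition.** Choose $\chi\in\mathcal S$ with $\int\chi=1$ and $\hat\chi(\gamma_iu)=0$ for $|u|\ge2^{-6}$, $i=1,2$. For dyadic cubes $I$ of side $\ell=2^{-j-k}$, let $\chi_{I,j}=1_I*2^{jn}\chi(2^j\cdot)$. These functions sum to $1$, and $|\chi_{I,j}|\lesssim\langle2^j(x-c_I)\rangle^{-M}$.

Set $\iota=1$ if $k=0$, and $\iota=2$ if $k\ge1$. For $P=(I,\omega)$, let $\Lambda_{k,P}$ be the form with kernel
$$\chi_{I,j}(x_\iota)\,K_{jk\omega}(x).$$
For fixed $k$, each tile occurs at most once. We show that the forms $c\,2^k\Lambda_{k,P}$ satisfy (A1)–(A3), with $c>0$ independent of $k$.

Condition (A1) follows from (6.2), since $2^{-kM}$ absorbs the change of scale from $2^{-j}$ to $\ell$.

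The spatial cutoff enlarges the frequency support only in $u_\iota$, and by at most $2^{j-6}$. On the new support $|u_i-\omega|\le(\sqrt n+3)/\ell$ for all $i$, which is (A2).

**The Carleson condition.** The tiles with $j=0$ all have the same scale. They contribute $O(|J|)$ to (A3), because their $\beta_P$ are bounded.

Let $j\ge1$. On $\operatorname{supp}m_{jk\omega}$, the coordinate $u_\iota$ is at distance at least $2^{j-4}$ from each of the other two. These distances stay positive after the spatial cutoff. Hence $\Lambda_{k,P}^\xi$ vanishes whenever its $\iota$-th argument and one other argument both equal $1$. In particular $\Lambda^\xi_{k,P}(1,1,1)=0$.

It remains to put $f$ in position $\iota$ and $1$ in the other two positions. By Fourier inversion in (6.1), the value is
$$\rho(\ell(\xi-\omega))\int A^\iota_\xi\,\Psi_{jk}(\gamma_\iota^{-1}D)(\chi_{I,j}f)=\rho(\ell(\xi-\omega))\int f\,\chi_{I,j}\,\Psi_{jk}(\gamma_\iota^{-1}D)b^\iota_\xi.$$
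Here $\Psi_{j0}=\psi_j$, and $\Psi_{jk}=\psi_j\,\psi_k(2^{4-j}\cdot)$ for $k\ge1$.

The multiplier $\Psi_{jk}$ vanishes for $k>6$. For each $k\le6$, it is the dilate by $2^j$ of a fixed even smooth function supported in an annulus. Therefore
$$\beta_P(\xi)\lesssim\sup_x\,\langle(x-c_I)/\ell\rangle^{-N}\big|\Psi_{jk}(\gamma_\iota^{-1}D)b^\iota_\xi(x)\big|\lesssim|\langle b^\iota_\xi,\phi_I\rangle|$$
for a cancellative bump $\phi_I$, obtained by nearly attaining the supremum. Now (5.1) and (d) give (A3).

**Summation.** Conditions (A1)–(A3) survive multiplication of the individual forms by scalars of modulus at most one. Apply Proposition 5.1 for each $k$, and sum the factors $2^{-k}$. All finite sums $\sum c_{k,P}\Lambda_{k,P}$ with $|c_{k,P}|\le1$ then define uniformly bounded operators, both at $(p,q,t)$ and at $(3,3,3/2)$.

The second bound shows that $\sum_{k,P}\Lambda_{k,P}$ converges absolutely on $L^3\times L^3\times L^3$. So, for $f,g\in\mathcal S$, the partial sums of the operators converge weakly in $L^{3/2}$ to $T_\sigma(f,g)$. By Mazur's lemma, a sequence of convex combinations converges almost everywhere. These combinations are again finite sums of the above type, so Fatou's lemma proves (b).

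### (a) implies (d)

Passing to $\Lambda^\omega$ and using symmetry, it suffices to treat $A=A^1_0$. Let $B=B(x_0,r)$, and let $f\in C_c^\infty(B)$ have mean zero. We show that
$$\|Af\|_1\lesssim|B|^{1/p'}\|f\|_p.\tag{6.3}$$
By duality, this bounds the $L^{p'}$ mean oscillation of $b^1_0$ on every ball, and so proves (d).

The Calderón–Zygmund kernel estimates give $\int_{(2B)^c}|Af|\lesssim\|f\|_1$. Also $\|A\varphi(rD)f\|_\infty\lesssim r^{-n}\|f\|_1$. It remains to estimate $Af_1$ on $2B$, where $f_1=(1-\varphi(rD))f$.

Let $g=G((x-x_0)/r)$, where $G\in\mathcal S$ satisfies $|G|\ge1$ on $B(0,2)$ and has spectrum in $|L^{-1}\eta|\le1/4$. Then
$$T_\sigma(f_1,g)-gAf_1=(2\pi)^{-n}\int\hat g(\eta)\,e_\eta\,E_\eta f\,d\eta,$$
where $E_\eta$ has symbol $[\sigma(x,\xi,\eta)-\sigma(x,\xi,0)](1-\varphi(r\xi))$.

This symbol is supported in $|\xi|\ge1/r$. For $\eta\in\operatorname{supp}\hat g$, the mean value theorem bounds its $\xi$-derivatives of order $\beta$ by $Cr^{-1}|\xi|^{-1-|\beta|}$. Its piece at $|\xi|\sim2^l/r$ therefore contributes $O(2^{-l}\mathcal Mf)$, and so $|E_\eta f|\lesssim\mathcal Mf$.

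Thus $|Af_1|\lesssim|T_\sigma(f_1,g)|+\mathcal Mf$ on $2B$. By (a) and Hölder's inequality,
$$\int_{2B}|Af_1|\lesssim|B|^{1/t'+1/q}\|f\|_p+|B|^{1/p'}\|f\|_p.$$
Since $1/t'+1/q=1/p'$, this proves (6.3) and Theorem 2. ∎

### Proof of Corollary 3

Let $h_\varepsilon=h(\varepsilon\cdot)$, with $h$ as in Section 4. For $f\in\mathcal S$, integration by parts shows that $\sigma(x,\omega+D,L\omega+\eta)f$ is $O(\langle x\rangle^{-n-1})$, uniformly in $\eta$. By dominated convergence,
$$\int A^1_\omega f=\lim_{\varepsilon\to0}\Lambda^\omega(f,h_\varepsilon,h_\varepsilon).$$
If the first transpose has a bounded symbol $\sigma^{*1}$, the right side is at most $C\|\sigma^{*1}\|_\infty\|\hat h\|_1^2\|f\|_1$ in modulus. So $b^1_\omega$ is bounded in $L^\infty$, uniformly in $\omega$. The second transpose controls $b^2_\omega$ in the same way, and (d) follows.

Under the second hypothesis, the symbols of the $A^i_\omega$ are bounded in $S^0_{1,\delta}$ with $\delta<1$. The classical $L^2$ theorem for this class [8] gives (c). ∎

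## 7. Proof of Theorem 4

Let $\mathcal L(\eta)=\log^{1/2}(e+|\eta|^2)$. Mikhlin's theorem gives $\|g\|_q\lesssim\|\mathcal L(D)g\|_q$, so (1.3) handles $\sigma^\flat$. For signs $\epsilon_k$, put
$$\tau_\epsilon=\sum_{k\ge k_0}\epsilon_k\,2^{ks}\langle\xi\rangle^{-s}\mathcal L(\eta)^{-1}\sigma_k.$$
The $k$-th term is $O(k^{-1/2})$ in $\mathcal B$ and is supported where $|\xi|\sim|\eta|\sim2^k$. Hence the $\tau_\epsilon$ are bounded in $\mathcal B$.

When one frequency is frozen, only $O(1)$ values of $k$ contribute. Each operator $A^i_\omega$ associated with $\tau_\epsilon$ is therefore a sum of $O(1)$ terms $k^{-1/2}a(x,D)$. Here $a$ is bounded in $S^0_{1,1}$ and supported in $|\xi|\lesssim2^k$. Schur's test on each dyadic piece, followed by Cauchy–Schwarz, gives
$$\|a(x,D)F\|_2\lesssim\sum_{j\le k+C}\|\Delta_jF\|_2\lesssim k^{1/2}\|F\|_2.$$
So $\tau_\epsilon$ satisfies (c), uniformly in the signs. By (2.1), Khintchine's inequality and Theorem 2,
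$$\Big\|\sum_kT_{\sigma_k}(f,g)\Big\|_{W^{s,t}}\lesssim\Big(\mathbb E\,\big\|T_{\tau_\epsilon}(\langle D\rangle^sf,\mathcal L(D)g)\big\|_t^t\Big)^{1/t}\lesssim\|f\|_{W^{s,p}}\|\mathcal L(D)g\|_q.$$
This proves the inequality.

For sharpness, use the example (4.1) and put $\omega=16^Kv$. The symbol $\sigma^\sharp$ depends on the frequencies only through $\xi-L^{-1}\eta$, so
$$T_{\sigma^\sharp}(e_\omega F_K,e_{L\omega}h)=K\,e_{\omega+L\omega}\,h^2.$$
For large $K$, the $W^{s,t}$ norm of this function is comparable to $K|\omega|^s$. With $\log^a$ in place of $\log^{1/2}$, the right side of the inequality is $O(|\omega|^sK^{1/2}(K^a+1))$. Letting $K\to\infty$ forces $a\ge1/2$. ∎
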